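\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CL}{\operatorname{cuplength}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{Reeb orbits of pinched contact forms from slices of holomorphic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the result of Albers, Gutt and Hein that a
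$\sqrt2$-pinched graphical hypersurface in a prequantization bundle over $M$
has a short periodic Reeb orbit or more than $\CL(M)$ simple ones. It works
over every field and uses no Floer theory. Their finer statement, which counts
distinct periods even when short orbits exist, is obtained over $\Q$ without
restriction. Over $\Z/2$, where they state it, it is obtained except in one
case, which requires both an evenly covered orbit in the pinching interval and
$2$-torsion in the cohomology of $M$.
\end{abstract}
\maketitle

\section{Introduction}

A contact form $\lambda$ determines its \emph{Reeb vector field} $R$ through
$d\lambda(R,\cdot)=0$ and $\lambda(R)=1$. A periodic orbit $\gamma$ of $R$ has
\emph{period} $\A(\gamma)=\int_\gamma\lambda$. It runs $m\geq1$ times through a
simple orbit, and we call $m$ its \emph{multiplicity}.

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold and $E\to M$ a
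prequantization bundle, that is, a Hermitian line bundle with
$c_1(E)=-[\omega]$. Its unit circle bundle $\wp\colon\Sigma\to M$ carries a
connection form $\alpha$ with $d\alpha=\wp^*\omega$, where $S^1=\R/\Z$. The area
coordinate $r=\pi|z|^2$ identifies $E\setminus M$ with $\Sigma\times\R_{>0}$.
A smooth function $f\colon\Sigma\to\R_{>0}$ defines the \emph{graphical}
hypersurface $\Sigma_f=\{r=f\}$, on which $r\alpha$ restricts to the contact
form $\alpha_f=f\alpha$. It is \emph{pinched} between the circle bundles of
radii $R_1$ and $R_2$ if $\pi R_1^2\leq f\leq\pi R_2^2$.

\begin{Thm}\label{thm:main}
Let $\Sigma_f$ be pinched with $R_2/R_1<\sqrt2$, and let $\K$ be a field such
that
\begin{itemize}
\item[$(*)$] every periodic Reeb orbit of $\alpha_f$ which is freely homotopic
to a fiber and has period in $[\min f,\max f]$ has multiplicity non-zero in $\K$.
\end{itemize}
Put $c=\CL(M;\K)+1$. Then $\alpha_f$ has infinitely many simple periodic Reeb
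orbits, or it has periodic Reeb orbits $\gamma_1,\dots,\gamma_c$ with
\[
\pi R_1^2\leq\min f\leq\A(\gamma_1)<\dots<\A(\gamma_c)\leq\max f\leq\pi R_2^2 .
\]
\end{Thm}

\begin{Def}
The number $\CL(M;\K)$ is the largest $k$ for which some product of $k$ classes
of positive degree in $H^*(M;\K)$ is non-zero.
\end{Def}

Condition $(*)$ is empty for $\K=\Q$. It also disappears from the count of
simple orbits, which for $\K=\Z/2$ is \cite[Corollary 1.3]{AGH}.

\begin{Cor}\label{cor:simple}
Let $\Sigma_f$ be pinched with $R_2/R_1<\sqrt2$ and let $\K$ be any field. If no
periodic Reeb orbit has period below $\pi R_1^2$, then there are at least
$\CL(M;\K)+1$ simple periodic Reeb orbits.
\end{Cor}

The main theorem of Albers, Gutt and Hein \cite[Theorem 1.1]{AGH} is stated for
$\K=\Z/2$ and without $(*)$. We recover it to the following extent.

\begin{Cor}\label{cor:mod2}
Let $\Sigma_f$ be pinched with $R_2/R_1<\sqrt2$. The conclusion of Theorem
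\ref{thm:main} holds with $c=\CL(M;\Z/2)+1$ under any one of these assumptions:
\begin{itemize}
\item[(a)] no orbit with period in $[\min f,\max f]$ has even multiplicity;
\item[(b)] the fiber is not a square in $\pi_1(\Sigma)$, as happens when $M$ is
aspherical or $c_1(E)$ is divisible by $2$;
\item[(c)] $H^1(M;\Z/2)=0$, as happens when $M$ is simply connected;
\item[(d)] $H^*(M;\Z)$ has no $2$-torsion.
\end{itemize}
\end{Cor}

\begin{Rmk}
There are two differences from \cite[Theorem 1.1]{AGH}.

First, \emph{if \textup{(a)--(d)} all fail, we do not prove the bound
$\CL(M;\Z/2)+1$ on the number of periods}. In that case this paper falls short
of the statement in \cite{AGH}, although the bound $\CL(M;\Q)+1\geq n+1$ and
Corollary \ref{cor:simple} still apply. Remark \ref{rmk:even} describes the
difficulty.

Second, the inequalities $\pi R_1^2\leq\A(\gamma_1)$ and
$\A(\gamma_c)\leq\pi R_2^2$ are written as strict ones in \cite{AGH}. Ours are
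strict when $\Sigma_f$ misses the two circle bundles. In general they cannot be:
the ellipsoid $\pi|z_1|^2+\pi|z_2|^2/\sqrt2=1$ is pinched with $\pi R_1^2=1$ and
$\pi R_2^2=\sqrt2$, and its only two simple orbits have periods $1$ and $\sqrt2$.
\end{Rmk}

The Hopf fibration gives the classical pinching theorem.

\begin{Cor}[\cite{EL,BLMR}]\label{cor:EL}
Suppose that a starshaped hypersurface in $\R^{2n+2}$ with outer unit normal
$\nu$ satisfies $\langle\nu(x),x\rangle\geq R_1$ and $|x|\leq R_2<\sqrt2R_1$
everywhere. Then it has at least $n+1$ simple periodic Reeb orbits.
\end{Cor}

Results of this kind begin with Ekeland and Lasry \cite{EL}. The closest works
are \cite{AGH} and Kerman's paper \cite{Ke}, which finds $n+1$ orbits under the
same pinching. Both study the Floer equation for specially shaped Hamiltonians,
and \cite{AGH} also uses weighted Morse--Bott analysis and abstract
perturbations. We use only simple holomorphic spheres in a class which cannot
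bubble, for a single almost complex structure with a long neck. No punctured or
broken curves appear. By the coarea formula, most slices of a sphere in the neck
are almost periodic orbits. Sorting the spheres by the periods of these orbits
gives a Lusternik--Schnirelmann covering of the moduli space.

The ingredients have well-known origins. Hofer and Viterbo \cite{HV} obtained
closed characteristics from holomorphic spheres. Fish and Hofer \cite{FH} extract
periodic orbits from curves in a stretched neck without SFT compactness. Lemma
\ref{lem:annulus} is an elementary relative of the theorem on cylinders of small
area in \cite{HWZ}. Proving a cuplength bound on a space of curves into whose
cohomology $H^*(M)$ injects is the method of Floer \cite{Fl} and Hofer \cite{Ho}.
For Lusternik--Schnirelmann theory of isolated, possibly iterated, Reeb orbits
over $\Q$, see Ginzburg and G\"urel \cite{GG}.

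\section{Basic constructions}

Write $\lambda=\alpha_f$, let $R$ be its Reeb vector field, and put
$\xi=\ker\alpha=\ker\lambda$. In Sections 2 and 3 we assume that $R$ has only
finitely many simple periodic orbits. Each bounded interval then contains
finitely many periods. Let $\tau_1<\dots<\tau_N$ be those in $[\min f,\max f]$.
We have to show that $N>\CL(M;\K)$.

Since $\max f<2\min f$, we can fix $q>1$ so close to $1$ that the numbers
$a=q^{-1}\min f$ and $b=q^2\max f$ satisfy $b<2a$, and $[a/q,b]$ contains no
periods other than the $\tau_i$.

\subsection{The sphere bundle}

Collapse the circle fibers in both boundary components of $\Sigma\times[a,b]$.
The result is an $S^2$-bundle $\wp\colon X=\Sigma\times_{S^1}S^2\to M$ with two
sections $M_a=\{r=a\}$ and $M_b=\{r=b\}$. The form
\[
\Omega=d(r\alpha)=dr\wedge\alpha+r\,\wp^*\omega
\]
extends to a symplectic form on $X$. The class $F\in H_2(X;\Z)$ of a fiber has
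$\Omega(F)=b-a<a$, $c_1(F)=2$ and $F\cdot M_a=F\cdot M_b=1$.

Fix an $\omega$-compatible almost complex structure $j$ on $M$. The connection
splits $TX$ into vertical and horizontal parts, and $J_0=i\oplus j$ is
$\Omega$-compatible. Choose $a'\in(a,\min f)$ and $b'\in(q\max f,b)$. Let $\J$ be
the contractible space of $\Omega$-compatible almost complex structures which
equal $J_0$ outside $\{a'<r<b'\}$.

\begin{Lemma}\label{lem:spheres}
Let $J\in\J$ and let $u\colon S^2\to X$ be a non-constant $J$-holomorphic sphere
of area at most $b-a$. Then $u$ meets $M_a$ and $M_b$ in finitely many points,
all of positive multiplicity, and $u\cdot M_b\geq1$.
\end{Lemma}

\begin{proof}
Spheres in $M_a$ or $M_b$ have area in $a\Z$ or $b\Z$, so $u$ lies in neither.
Near $u^{-1}(M_a)$ the map $u$ is a holomorphic section of $(\wp\circ u)^*E$, for
the holomorphic structure given by the connection. The same holds near
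$u^{-1}(M_b)$ with $E^*$ in place of $E$. This proves the first claim.

Let $Q\subset S^2$ be a compact region whose boundary avoids these points, and
let $k_a,k_b$ count the intersections in $Q$ with multiplicity. Removing small
discs around them and applying Stokes' theorem gives
\begin{equation}\label{eq:area}
\int_Qu^*\Omega=\int_{\partial Q}u^*(r\alpha)-a\,k_a+b\,k_b .
\end{equation}
For $Q=S^2$ the left side is positive, so $k_b\geq1$.
\end{proof}

\subsection{The moduli space}

Let $\M(J)$ be the space of $J$-holomorphic spheres in class $F$ modulo
reparametrization. For $J\in\J$, Lemma \ref{lem:spheres} shows that such a sphere
meets each of $M_a$ and $M_b$ once and transversely. In particular it is simple.
We always parametrize it so that $u(0)\in M_a$ and $u(\infty)\in M_b$, which fixes
$u$ up to the action of $\C^*$. Define
\[
e\colon\M(J)\to M,\qquad e([u])=\wp(u(0)).
\]
We use two standard facts about compatible almost complex structures on a closed
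symplectic manifold. Here $J$ is called \emph{regular} if the linearized
Cauchy--Riemann operator is onto at every simple $J$-sphere in class $F$.

\smallskip\noindent
\emph{Transversality} \cite[Sections 3.1, 3.2]{MS}. For regular $J$, the simple
spheres in class $F$ modulo reparametrization form an oriented manifold of
dimension $\dim X-6+2c_1(F)$. Regularity can be achieved by perturbing $J$ in an
open set which all these spheres must meet. Likewise, a path with regular
endpoints can be perturbed in such a set so that its simple spheres form an
oriented cobordism.

\smallskip\noindent
\emph{Gromov compactness} \cite[Section 5.3]{MS}. Let $J_k\to J$ smoothly and let
$u_k$ be $J_k$-spheres in class $F$. Then a subsequence converges smoothly after
reparametrization, unless $F$ is the sum of the classes of two or more
non-constant $J$-spheres.

\begin{Prop}\label{prop:degree}
For regular $J\in\J$, the space $\M(J)$ is a closed oriented $2n$-manifold and
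$e$ has degree $\pm1$. Hence $e^*$ is injective on $H^*(M;\K)$.
\end{Prop}

\begin{proof}
In a splitting of $F$ every sphere would meet $M_b$ positively by Lemma
\ref{lem:spheres}, whereas $F\cdot M_b=1$. So the moduli spaces over compact
subsets of $\J$ are compact. By cobordism it suffices to show that $J_0$ is
regular and to compute the degree for $J_0$.

A $J_0$-sphere in class $F$ projects to a $j$-sphere of area zero, which is a
point $x$. So it parametrizes the fiber over $x$, and $e\colon\M(J_0)\to M$ is a
homeomorphism. The linearized operator preserves the vertical subbundle $TS^2$.
On this subbundle and on the trivial quotient $S^2\times T_xM$ it is the standard
$\bar\partial$. Both of these operators are onto, so $J_0$ is regular.
\end{proof}

\subsection{The pinched contact form}

Lift $j$ to $\xi$, where it is compatible with $d\lambda|_\xi=f\,d\alpha|_\xi$.
Give $\Sigma$ the metric which is $d\lambda(\cdot,j\cdot)$ on $\xi$ and has $R$ as
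a unit normal to $\xi$. For a smooth loop $x\colon\R/P\Z\to\Sigma$ with
$\lambda(\dot x)=1$, define its \emph{period} and its \emph{defect} by
\[
\A(x)=\int_x\lambda=P,\qquad \E(x)=\int_0^P|\dot x-R(x)|^2\,dt .
\]
We call $x$ \emph{$\eta$-close} to a periodic orbit $\gamma$ of period $\tau$ if
$|P-\tau|<\eta$ and $\operatorname{dist}(x(Pt),\gamma(\tau t))<\eta$ for all $t$.

\begin{Lemma}\label{lem:loops}
For each $\eta>0$ there is $\epsilon(\eta)>0$ such that every loop as above with
$\A(x)\leq b$ and $\E(x)<\epsilon(\eta)$ is $\eta$-close to a periodic orbit.
\end{Lemma}

\begin{proof}
Otherwise there are counterexamples $x_k$ with $\E(x_k)\to0$ and periods
$P_k\to\tau\in[0,b]$. Their lengths satisfy $\ell_k\leq P_k+\sqrt{P_k\E(x_k)}$.
If $\tau=0$, then $\ell_k\to0$ and $x_k$ bounds a disc of area $O(\ell_k^2)$.
Stokes' theorem gives $P_k\leq C\ell_k^2\leq2CP_k(P_k+\E(x_k))$, which is
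impossible for large $k$. So $\tau>0$.

The loops $y_k(t)=x_k(P_kt)$ satisfy $\dot y_k-P_kR(y_k)\to0$ in $L^2$. By
Arzel\`a--Ascoli a subsequence converges uniformly. Passing to the limit in the
integrated equation shows that the limit solves $\dot y=\tau R(y)$. This is a
contradiction.
\end{proof}

On $\R\times\Sigma$, with first coordinate $s$, take the product metric and the
almost complex structure $J_\lambda$ given by $J_\lambda\partial_s=R$ and
$J_\lambda|_\xi=j$. On a $J_\lambda$-holomorphic curve the forms
$ds\wedge\lambda$ and $d\lambda$ are non-negative, and their sum is the area
form. We need one more standard fact.

\smallskip\noindent
\emph{Monotonicity} \cite[Proposition 4.3.1]{Si}. For each $\delta>0$ there is
$\kappa(\delta)>0$ with the following property. Let $u$ be a nowhere locally
constant $J_\lambda$-holomorphic map on a compact surface $Q$. If an open
$\delta$-ball $B$ centered on $u(Q)$ misses $u(\partial Q)$, then $u$ has area at
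least $\kappa(\delta)$ on $u^{-1}(B)$. (The constant is uniform because $\Sigma$
is compact and all data are invariant under translation in $s$.)

\smallskip
We now fix the constants. Let $\Gamma\subset\Sigma$ be the union of the periodic
orbits. Choose $\delta\in(0,1)$, below the injectivity radius of $\Sigma$, so that
\begin{itemize}
\item the open $2\delta$-neighborhood $V$ of $\Gamma$ is a disjoint union of
tubular neighborhoods $V_\gamma$ of the simple orbits $\gamma$;
\item all periods exceed $2\delta$;
\item the only periods within $\delta$ of $[a/q,b]$ are the $\tau_i$, and these
are more than $2\delta$ apart.
\end{itemize}
Put $\epsilon=\epsilon(\delta)$. Choose $h>0$ and then $T$ with
\begin{equation}\label{eq:constants}
2h<\min\{\delta,\epsilon\},\qquad 2h\,(1+b/\epsilon)<\kappa(\delta),\qquad
T>4N+b/\epsilon(h).
\end{equation}

On $X\setminus(M_a\cup M_b)=\Sigma\times(a,b)$ set $\rho=r/f$ and
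$s=T(\rho-1)/(q-1)$, so that $r\alpha=\rho\lambda$. The function $s$ and the
projection to $\Sigma$ identify the \emph{neck} $\{1\leq\rho\leq q\}$ with
$[0,T]\times\Sigma$. There $J_\lambda$ is compatible with
$\Omega=d\rho\wedge\lambda+\rho\,d\lambda$. Extend it to an element $J\in\J$.
Every sphere in class $F$ crosses the open set $\{a'<r<\min f\}$, which misses
the neck, so we can make $J$ regular by a perturbation there. From now on $J$ is
fixed and $\M=\M(J)$.

\section{Proof of Theorem \ref{thm:main}}

We cover $\M$ by $N$ open sets, one for each period $\tau_i$. Then we show that
the classes of positive degree coming from $M$ vanish on each of them.

\subsection{Slicing the spheres}

Let $[u]\in\M$. On $\C^*$ we write $u=(s,v)$ with $v\colon\C^*\to\Sigma$, and we
omit pullbacks from the notation. We have $s<0$ near $0$ and $s>T$ near $\infty$.
A \emph{level} is a regular value $\sigma\in(0,T)$ of $s$. By Sard's theorem
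almost every $\sigma\in(0,T)$ is a level. It divides $S^2$ into two compact
regions $\{s\leq\sigma\}\ni0$ and $\{s\geq\sigma\}\ni\infty$. The circles which
make up $\{s=\sigma\}$ are the \emph{slices} at this level.

Orient the slices as the boundary of $\{s\leq\sigma\}$. Since
$\lambda=-ds\circ J$ on the neck, $\lambda$ is positive along them. So $v$ turns
each slice into a loop $x$ in $\Sigma$, which we parametrize by
$\lambda(\dot x)=1$. Write $\dot x=R+\zeta$ with $\zeta\in\xi$. The vectors
$-J\dot x=\partial_s-j\zeta$ and $\dot x$ form a positive basis of the tangent
plane of the curve. Evaluating on this basis gives, at the points of the slice,
\begin{equation}\label{eq:defect}
d\lambda=|\dot x-R|^2\;ds\wedge\lambda .
\end{equation}

By \eqref{eq:area}, a component of $\{s\geq\sigma\}$ not containing $\infty$ would
have negative area. So $\{s\geq\sigma\}$ is connected, and therefore every
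component of $\{s\leq\sigma\}$ is a disc. Let $\Delta_\sigma$ be the one
containing $0$, let $x_\sigma$ be its boundary slice, and put
$P(\sigma)=\A(x_\sigma)$. The loop $x_\sigma$ is homotopic in $\Sigma$ to a fiber,
because $u$ meets $M_a$ transversely and positively at $0$. By \eqref{eq:area} we
have $\rho\,P(\sigma)=a+\int_{\Delta_\sigma}\Omega\in(a,b)$, where
$\rho\in(1,q)$ is the value on the slice. Hence
\begin{equation}\label{eq:window}
a/q<P(\sigma)<b .
\end{equation}

For levels $\sigma_0<\sigma_1$ we have
$\Delta_{\sigma_0}\subset\Int\Delta_{\sigma_1}$. Put
$Q=\Delta_{\sigma_1}\cap\{s\geq\sigma_0\}$. Stokes' theorem gives
\begin{equation}\label{eq:stokes}
P(\sigma_1)-P(\sigma_0)=\int_Qd\lambda+\sum_x\A(x),
\end{equation}
where $x$ runs over the slices in $\Delta_{\sigma_1}$ at level $\sigma_0$ other
than $x_{\sigma_0}$. Thus $P$ is non-decreasing, and the slices in
$\Delta_{\sigma_1}$ at any one level have total period less than $b$. The coarea
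formula and \eqref{eq:defect} give
\begin{equation}\label{eq:coarea}
\int_{\sigma_0}^{\sigma_1}\ \sum_{x\subset Q\cap\{s=\sigma\}}\E(x)\ d\sigma
\ \leq\ \int_Qd\lambda\ \leq\ P(\sigma_1)-P(\sigma_0).
\end{equation}

\subsection{Defining the covering}

\begin{Def}
A level $\sigma$ of $u$ is an \emph{$i$-level} if there are levels
$\sigma_-<\sigma-2$ and $\sigma_+>\sigma+2$ with $|P(\sigma_\pm)-\tau_i|<h$. Let
$U_i\subset\M$ be the set of spheres which have an $i$-level.
\end{Def}

Regular values persist under small changes of $(u,\sigma)$, and $\Delta_\sigma$
then moves by an isotopy. So being an $i$-level is an open condition on
$(u,\sigma)$, and $U_i$ is open.

\begin{Lemma}\label{lem:cover}
$\M=U_1\cup\dots\cup U_N$.
\end{Lemma}

\begin{proof}
Let $[u]\in\M$. By \eqref{eq:window} and \eqref{eq:coarea},
$\int_0^T\E(x_\sigma)\,d\sigma\leq b$. So the levels with
$\E(x_\sigma)<\epsilon(h)$ have measure at least $T-b/\epsilon(h)>4N$. At each of
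them $P(\sigma)$ is within $h$ of a period, by Lemma \ref{lem:loops}. By
\eqref{eq:window} this period is some $\tau_i$. One index $i$ occurs on a set of
measure greater than $4$, hence at two levels with $\sigma_+-\sigma_->4$. Any
level in $(\sigma_-+2,\sigma_+-2)$ is an $i$-level.
\end{proof}

\begin{Lemma}\label{lem:annulus}
Let $\sigma\leq\sigma'$ be $i$-levels of $u$. Then $v$ maps
$\Delta_{\sigma'}\setminus\Int\Delta_\sigma$ into a single tube $V_\gamma$. The
loops $x_\sigma$ and $x_{\sigma'}$ wind $m$ times around $V_\gamma$, where
$m\neq0$ in $\K$.
\end{Lemma}

\begin{proof}
Choose levels $\sigma_-<\sigma-2$ and $\sigma_+>\sigma'+2$ with
$|P(\sigma_\pm)-\tau_i|<h$, and put $Q=\Delta_{\sigma_+}\cap\{s\geq\sigma_-\}$.
Call a number in $(\sigma_-,\sigma_+)$ \emph{good} if it is a level at which all
slices in $Q$ have defect less than $\epsilon$, and \emph{bad} otherwise. By
\eqref{eq:coarea} we have $\int_Qd\lambda<2h$, and the bad numbers have measure
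at most $2h/\epsilon<1$. By Lemma \ref{lem:loops}, a slice in $Q$ at a good level
is $\delta$-close to a periodic orbit. In particular it stays within $\delta$ of
$\Gamma$ and has period greater than $\delta$.

Fix a good level $\sigma_0\in(\sigma_-+1,\sigma)$ and consider the annulus
$Z=\Delta_{\sigma'}\setminus\Int\Delta_{\sigma_0}$.

\smallskip\noindent\textbf{Step 1:} \emph{$\sigma_0\leq s\leq\sigma'$ on $Z$.}
The upper bound is clear. Since $P(\sigma_+)-P(\sigma_0)<2h<\delta$, equation
\eqref{eq:stokes} shows that $x_{\sigma_0}$ is the only slice in
$\Delta_{\sigma_+}$ at level $\sigma_0$. So $s$ omits the value $\sigma_0$ on the
connected set $\Delta_{\sigma_+}\setminus\Delta_{\sigma_0}$. It equals $\sigma_+$
on the outer boundary, hence $s>\sigma_0$ on this set.

\smallskip\noindent\textbf{Step 2:} \emph{$v(Z)$ lies in one tube.}
Suppose that $z\in Z$ and $v(z)\notin V$. Let $B$ be the $\delta$-ball around
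$u(z)$. By Step 1 we have $z\in Q$ and
$B\subset(\sigma_-,\sigma_+)\times\Sigma$, so $B$ misses $u(\partial Q)$. It also
misses the images of all slices in $Q$ at good levels. By monotonicity and the
coarea formula,
\[
\kappa(\delta)\leq\int_Qd\lambda+\int_{Q\cap\{s\text{ bad}\}}ds\wedge\lambda
\leq2h+b\cdot\frac{2h}{\epsilon}.
\]
This contradicts \eqref{eq:constants}. So the connected set $v(Z)$ lies in one
component $V_\gamma$ of $V$.

\smallskip\noindent\textbf{Step 3:} \emph{The winding number.}
The loop $x_{\sigma_0}$ is $\delta$-close to a periodic orbit, and short geodesics
give a homotopy between them inside $V$. So this orbit is an iterate $\gamma^m$.
Its period is within $\delta$ of $P(\sigma_0)\in(a/q,b)$, and within
$\delta+h<2\delta$ of $\tau_i$. Hence it equals $\tau_i$. Like $x_{\sigma_0}$, the
orbit is homotopic to a fiber, so $m\neq0$ in $\K$ by $(*)$. Finally, $v|_Z$ gives
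homotopies in $V_\gamma$ from $x_{\sigma_0}$ to $x_\sigma$ and to $x_{\sigma'}$.
\end{proof}

\subsection{Counting the periods}

\begin{Prop}\label{prop:vanish}
If $\beta\in H^*(M;\K)$ has positive degree, then $e^*\beta$ vanishes on each
$U_i$.
\end{Prop}

\begin{proof}
It suffices to treat one component $U$ of $U_i$. By Lemma \ref{lem:annulus}, the
pair $(\gamma,m)$ attached to a sphere in $U$ does not depend on the $i$-level.
It is locally constant, hence constant on $U$. Let
$\phi\colon V_\gamma\to\gamma\cong S^1$ be the tubular projection. Let
$p\colon\mathcal C\to U$ be the oriented $S^2$-bundle of pairs $(u,z)$ with
$[u]\in U$ and $z\in S^2$, modulo $\C^*$. We will mark $m$ points on each sphere,
counted with signs, at which $v$ hits a fixed disc transverse to $\gamma$.

There is a smooth function $\chi\colon\mathcal C\to[0,1]$ such that every sphere
in $U$ has $i$-levels $\sigma<\sigma'$ with
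\begin{equation}\label{eq:chi}
\chi=0\ \text{ on }\Delta_\sigma,\qquad
\chi=1\ \text{ on }S^2\setminus\Int\Delta_{\sigma'} .
\end{equation}
Indeed, on one sphere choose two $i$-levels and a function which equals $0$ and
$1$ on neighborhoods of these two sets. In a local trivialization of $p$, the
same function works for all nearby spheres. Property \eqref{eq:chi} passes to
convex combinations, by taking the smallest $\sigma$ and the largest $\sigma'$.
So a partition of unity on $U$ produces $\chi$.

By Lemma \ref{lem:annulus}, $v$ maps the open set $W=\{0<\chi<1\}$ into
$V_\gamma$. Choose a regular value $(t_0,\theta_0)$ of
\[
\Phi=(\chi,\phi\circ v)\colon W\to(0,1)\times S^1
\]
and let $Y$ be its preimage. Then $Y$ is an oriented $2n$-manifold. It is closed
in $\chi^{-1}(t_0)$ and hence in $\mathcal C$, so $p_Y=p|_Y\colon Y\to U$ is
proper. The degree of $p_Y$ is the signed number of points of $Y$ on a generic
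sphere. Up to sign, this is the degree of the map of annuli
\[
(\chi,\phi\circ v)\colon\Delta_{\sigma'}\setminus\Int\Delta_\sigma
\to[0,1]\times S^1 .
\]
That map sends each boundary circle to the corresponding one with degree $m$. So
$\deg p_Y=\pm m$, which is invertible in $\K$. It follows that $p_Y^*$ is
injective on $H^*(U;\K)$, by Poincar\'e duality and the identity
$(p_Y)_*(p_Y^*w\cap[Y])=\pm m\,w\cap[U]$ in Borel--Moore homology.

The maps $[u,z]\mapsto\wp(u(tz))$, $t\in[0,1]$, form a homotopy from $e\circ p_Y$
to $\wp\circ v|_Y$. The latter factors through the disc $\phi^{-1}(\theta_0)$.
Thus $p_Y^*e^*\beta=0$, and so $e^*\beta|_U=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\M\neq\emptyset$, Lemma \ref{lem:cover} gives $N\geq1$. Let
$\beta_1,\dots,\beta_N\in H^*(M;\K)$ have positive degree. By Proposition
\ref{prop:vanish}, $e^*\beta_i$ lifts to $H^*(\M,U_i;\K)$. So
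$e^*(\beta_1\cup\dots\cup\beta_N)$ lifts to $H^*(\M,U_1\cup\dots\cup U_N;\K)$,
which is zero by Lemma \ref{lem:cover}. Proposition \ref{prop:degree} now gives
$\beta_1\cup\dots\cup\beta_N=0$. Hence $N\geq\CL(M;\K)+1$.
\end{proof}

\begin{Rmk}\label{rmk:even}
Condition $(*)$ served only to invert $m$. We know no counterexample to Theorem
\ref{thm:main} without it, but an isolated double orbit need not behave like a
point modulo $2$. As an illustration, the function
$t^3-t(|y|^2-\mu)$ on $\R\times\R^k$ is invariant under $y\mapsto-y$. For $\mu=0$
its only critical point is the origin. For $\mu>0$ its critical set is a sphere
with quotient $\R\mathrm P^{k-1}$. Similarly, in characteristic $p$ a single
$p$-fold orbit of an irrational ellipsoid carries infinitely many equivariant
spectral invariants \cite[Section 1.2.1]{CGG}.

The argument of \cite[Section 3.1]{AGH} treats all multiplicities alike, by
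imposing $\CL(M;\Z/2)+2$ angle conditions on Floer cylinders. We could not verify
the dimension count there: these conditions coincide when the stretching parameter
is zero, but appear to be independent when it is positive. We therefore do not
appeal to that argument for the remaining case.
\end{Rmk}

\section{Proofs of Corollaries}

\subsection{Periodic Reeb orbits}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
A multiply covered orbit has period at least $2\pi R_1^2>\max f$. So all orbits
with period in $[\min f,\max f]$ are simple, and $(*)$ holds for every field.
Theorem \ref{thm:main} gives infinitely many simple orbits, or $\CL(M;\K)+1$
simple orbits with different periods.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mod2}]
In cases (a) and (b), condition $(*)$ holds for $\Z/2$. We check the examples in
(b). If $M$ is aspherical, the fiber generates the infinite cyclic kernel of
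$\pi_1(\Sigma)\to\pi_1(M)$. As $\pi_1(M)$ is torsion-free, a square root of the
fiber would lie in this kernel, which is impossible. If $c_1(E)$ is divisible by
$2$, the Gysin sequence gives a class in $H^1(\Sigma;\Z/2)$ which is non-zero on
the fiber.

In cases (c) and (d) we apply Theorem \ref{thm:main} over $\Q$, so it suffices to
show that $\CL(M;\Z/2)\leq\CL(M;\Q)$. In case (c) the left side is at most $n$ for
degree reasons, and $[\omega]^n\neq0$. In case (d) all classes modulo $2$ lift to
integral classes. An integral product which is non-zero modulo $2$ cannot have
odd order. So it has infinite order and is non-zero over $\Q$.
\end{proof}

\subsection{Starshaped hypersurfaces}

\begin{proof}[Proof of Corollary \ref{cor:EL}]
The hypersurface is graphical and pinched in the tautological bundle over
$\C\mathrm P^n$, whose base has cuplength $n$. We exclude short orbits as in
\cite{BLMR}. The Reeb vector field is $R=2i\nu/\langle\nu,x\rangle$, so
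$|R|\leq2/R_1$. For an orbit $\gamma$ of period $\tau$, Wirtinger's inequality
gives
\[
2\tau=\int_0^\tau\langle i\gamma,\dot\gamma\rangle\,dt
\leq\frac{\tau}{2\pi}\int_0^\tau|\dot\gamma|^2\,dt\leq\frac{2\tau^2}{\pi R_1^2}.
\]
Thus $\tau\geq\pi R_1^2$, and Corollary \ref{cor:simple} applies.
\end{proof}

\end{document}
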